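\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Global solutions to the Vlasov equation\\ in modified Newtonian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cauchy problem for a collisionless stellar system in the Bekenstein--Milgrom theory of modified Newtonian dynamics (MOND) is shown to have a global solution for every bounded, compactly supported initial datum. Neither symmetry nor smallness is assumed. The support of the solution stays bounded on bounded time intervals, and its energy is conserved. This extends the global existence part of the Pfaffelmoser--Lions--Perthame theory to a field equation that degenerates like the $3$-Laplacian. Although the force need not be Lipschitz continuous even for smooth data, we also prove that every solution in this class is renormalized, and is transported by an essentially unique, volume-preserving family of characteristics.
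\end{abstract}

\section{Introduction}

The basic existence theorem of stellar dynamics concerns the Vlasov equation
\begin{equation}\label{vlasov}
\partial_t f+v\cdot\nabla_x f-\nabla_xU\cdot\nabla_v f=0,\qquad x,v\in\R^3,
\end{equation}
coupled with the Poisson equation $\Delta U=\rho$, where $\rho=\int f\,dv$. It states that the solution issuing from a smooth, compactly supported datum exists for all times, and that its velocities cannot become unbounded in finite time. It is due to Pfaffelmoser \cite{Pf}, to Lions and Perthame \cite{LP}, and to Schaeffer \cite{Sc}; see \cite{Re1} for a survey. Solutions with bounded density are unique \cite{Lo}, and much rougher solutions are still transported by a flow \cite{ACF}.

Modified Newtonian dynamics was proposed by Milgrom \cite{Mi} to explain the rotation curves of galaxies without dark matter. In its Lagrangian formulation \cite{BM}, known as AQUAL, the Poisson equation is replaced by
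\begin{equation}\label{field}
\dv\big(\mu(|\nabla U|)\nabla U\big)=\rho ,\qquad \nabla U\to0\ \text{ as } |x|\to\infty .
\end{equation}
In suitable units, $\mu(t)\sim1$ for large $t$ and $\mu(t)\sim t$ for small $t$. We refer to \cite{FM} for the physics.

The mathematical literature on the system \eqref{vlasov}--\eqref{field} deals with spherical symmetry, where \eqref{field} can be solved explicitly. Rein \cite{Re2} constructed steady states, and raised the question of whether the Newtonian theory of the initial value problem, including global existence, survives the modification of the field equation. Frenkler \cite{Fr1} proved nonlinear stability of spherical steady states under spherical perturbations. He has also analyzed the variant QUMOND, in which the field is obtained from two linear Poisson equations, and which agrees with \eqref{field} in spherical symmetry; see \cite{Fr2} and the references there. We know of no global existence theorem for \eqref{vlasov}--\eqref{field} with general, non-symmetric data.

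Two obstacles stand in the way. First, the field is not a superposition of the fields of single stars, which is the starting point of the Newtonian proofs. Second, a smooth density can produce a force that behaves like $|x|^{1/2}$ near a zero. The theory of rough characteristics requires a full derivative of the force \cite{DL1,Bo,Am}, or three quarters of a derivative if it is independent of time \cite{CJ}, and the standard estimates for \eqref{field} provide less.

In this paper we answer the question of global existence in the affirmative, for all bounded data with compact support, and we show that the solutions are transported along characteristics. The latter result combines the two equations. Second-order estimates for \eqref{field} give half a derivative of the force. Through \eqref{vlasov}, this yields almost $3/8$ of a derivative of the density. Since $3/8>1/3$, one can return to \eqref{field} and obtain a full derivative of the force, integrable with respect to the mass distribution.

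Our solutions are not classical in general, and Remark \ref{remsmooth} shows that a loss of smoothness is unavoidable. We do not prove that the datum determines the solution uniquely. That question remains open.

\section{Main results}

We assume that $\mu:(0,\infty)\to(0,\infty)$ is of class $C^1$, and that
\begin{equation}\label{mu}
0\le\frac{t\mu'(t)}{\mu(t)}\le1\qquad\text{for } t>0 .
\end{equation}
We set $\mu(0)=\lim_{t\to0}\mu(t)$. Condition \eqref{mu} holds for the customary interpolating functions $t/(1+t)$, $t/\sqrt{1+t^2}$ and $1-e^{-t}$. It also covers the Newtonian case $\mu=1$ and the deep-MOND case $\mu(t)=t$.

Let $f_0\in L^\infty(\R^6)$ be nonnegative and compactly supported, with mass $M=\int f_0>0$. A \emph{compactly supported solution} with datum $f_0$ is a pair $(f,U)$ with the following properties for every $T>0$.
\begin{itemize}
\item The function $f\ge0$ is bounded and compactly supported in $[0,T]\times\R^6$, the map $t\mapsto f(t)$ is weakly continuous in $L^2(\R^6)$, and $f(0)=f_0$.
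\item The field $\nabla_xU$ is Borel measurable and bounded in $[0,T]\times\R^3$.
\item Equation \eqref{vlasov} holds in the sense of distributions, and $U(t,\cdot)$ is a weak solution to \eqref{field} for every $t$.
\end{itemize}

The field energy of an isolated system diverges logarithmically in MOND. It therefore has to be measured relative to a reference configuration with the same mass. The resulting potential energy $\mathcal W(\rho)$, and the associated solution $E[\rho]=\nabla U$ to \eqref{field}, are defined in Section \ref{secglobal}.

\begin{theorem}\label{thmexist}{\rm\bf[Global existence]}
Assume \eqref{mu}. For every $f_0$ as above there exists a compactly supported solution $(f,U)$ on $[0,\infty)$ with datum $f_0$. Its field $\nabla_xU(t,\cdot)=E[\rho(t)]$ is continuous in $[0,\infty)\times\R^3$, and the energy
\begin{equation}\label{energy}
\frac12\int_{\R^6}|v|^2f(t)\,dx\,dv+\mathcal W(\rho(t))
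\end{equation}
is independent of $t$.
\end{theorem}

The next result applies to all compactly supported solutions, however they are constructed. A \emph{characteristic} is a locally absolutely continuous curve $Z=(X,V)$ such that $\dot X=V$ and $\dot V=-\nabla_xU(t,X)$ for a.e.\ $t$. The push-forward of a measure is denoted by $\#$.

\begin{theorem}\label{thmlag}{\rm\bf[Lagrangian structure]}
Assume \eqref{mu}, and let $(f,U)$ be any compactly supported solution with datum $f_0$.
\begin{enumerate}
\item[\rm(i)] For all $T,R>0$,
\begin{equation}\label{second}
\mu(|\nabla_xU|)^{1/2}\,\nabla_xU\in L^2\big(0,T;W^{1,2}(B_R)\big).
\end{equation}
\item[\rm(ii)] If $\beta\in C^1(\R)$ and $\beta(0)=0$, then $\beta(f)$ solves \eqref{vlasov} with the same $U$, and $\int\beta(f(t))\,dx\,dv$ is constant. Moreover, $f\in C([0,\infty);L^q(\R^6))$ for $1\le q<\infty$.
\item[\rm(iii)] There exists a measurable family of characteristics $Z(\cdot,z)$, defined for a.e.\ $z\in\{f_0>0\}$, such that
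\begin{equation}\label{push}
Z(0,z)=z,\qquad Z(t,\cdot)_\#(f_0\,dz)=f(t)\,dz\quad\text{for } t\ge0 .
\end{equation}
It is unique up to a null set of initial points. For every $t$, the map $Z(t,\cdot)$ is injective outside a null set, carries Lebesgue measure on $\{f_0>0\}$ to Lebesgue measure on $\{f(t)>0\}$, and satisfies
\begin{equation}\label{const}
f(t,Z(t,z))=f_0(z)\qquad\text{for a.e. } z\in\{f_0>0\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{remsmooth}
Smooth data need not generate smooth solutions, even for a short time. Suppose that $\mu(t)/t\to1$ as $t\to0$. Let $f_0=\phi(x)\psi(v)$, where $\phi,\psi\in C_c^\infty(\R^3)$ are nonnegative, $\int\psi=1$, and $\phi$ is radial and equal to $1$ near $0$. The initial field $E_0=E[\phi]$ is radial, and $\mu(|E_0|)E_0=x/3$ near $0$. Hence $|E_0(x)|\sim(|x|/3)^{1/2}$. If the solution in Theorem \ref{thmexist} were of class $C^2$ in $[0,T)\times\R^6$, then \eqref{vlasov} would make $E_0(x)\cdot\nabla\psi(v)$ of class $C^1$ near $x=0$ for every $v$, which is false.
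\end{remark}

\begin{remark}
For $\mu(t)=t$, property \eqref{second} concerns the field $|\nabla U|^{1/2}\nabla U$. Brasco and Santambrogio \cite{BS} identified $1/3$ as the critical order of differentiability of the right-hand side for this field to belong to $W^{1,2}$. The averaging lemma of \cite{DL2} gives only $1/4$ of a derivative of $\rho$. This is why the regularity of the force has to be used in the averaging argument.
\end{remark}

\begin{remark}
The condition at infinity in \eqref{field} plays no role in Theorem \ref{thmlag}. The uniqueness in part (iii) refers to the characteristics of a given solution, not to the solution itself.
\end{remark}

\section{A pointwise bound for the field}

In this section we estimate the field by the Newtonian expression
\[
I\rho(x)=\int_{\R^3}\frac{\rho(y)}{|x-y|^2}\,dy ,
\]
at the price of an arbitrarily small power of $\|\rho\|_\infty$. Gradient potential estimates without such a loss are proved, under related structure conditions, in \cite{DM,KM,Ba}. The weaker form is enough for us, and the comparison method of those papers gives it quickly under \eqref{mu} alone.

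For $\xi,\eta\in\R^3$, set
\begin{gather*}
a(\xi)=\mu(|\xi|)\xi,\qquad b(\xi)=\mu(|\xi|)^{1/2}\xi,\qquad G(\xi)=\int_0^{|\xi|}t\mu(t)\,dt,\\
D(\xi,\eta)=G(\xi)-G(\eta)-a(\eta)\cdot(\xi-\eta).
\end{gather*}
By \eqref{mu}, the function $\mu$ is nondecreasing and $\mu(t)/t$ is nonincreasing. Let $m=\mu(|\xi|+|\eta|)$. Then, up to absolute constants,
\begin{equation}\label{equiv}
\begin{gathered}
|a(\xi)-a(\eta)|\approx m|\xi-\eta|,\\
(a(\xi)-a(\eta))\cdot(\xi-\eta)\approx|b(\xi)-b(\eta)|^2\approx D(\xi,\eta)\approx m|\xi-\eta|^2 .
\end{gathered}
\end{equation}
Indeed, the differentials of $a$ and $b$ are symmetric, with eigenvalues in $[\mu,2\mu]$ and in $[\mu^{1/2},\frac32\mu^{1/2}]$. Also, $m|s-s_0|\le\mu(|s\xi+(1-s)\eta|)\le m$ for $s\in[0,1]$, where $s_0=|\eta|/(|\xi|+|\eta|)$. Integration in $s$ gives \eqref{equiv}. Since $\mu(t)\ge\mu(1)\min\{t,1\}$, we also have
\begin{equation}\label{lower}
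m|\xi-\eta|^2\ge\mu(1)\min\{|\xi-\eta|^2,|\xi-\eta|^3\}.
\end{equation}

A weak solution to $\dv a(\nabla U)=\rho$ is a distributional solution $U\in W^{1,2}_{\rm loc}$ with $G(\nabla U)\in L^1_{\rm loc}$. We use Lieberman's interior estimate in the following form. There are absolute constants $\alpha\in(0,1)$ and $C_0\ge2$ such that, if $U$ is a weak solution in a ball $B_r$ and $A>0$ satisfies
\[
A\ge\fint_{B_r}|\nabla U|\,dx,\qquad A\mu(A)\ge r\|\rho\|_{L^\infty(B_r)},
\]
then
\begin{equation}\label{lieb}
\sup_{B_{r/2}}|\nabla U|+r^\alpha[\nabla U]_{C^{\alpha}(B_{r/2})}\le C_0A .
\end{equation}
When $r=A=\mu(1)=1$, this follows from the Poincar\'e inequality, local boundedness and the $C^{1,\alpha}$ estimate \cite[Theorems 1.2 and 1.7]{Li}. The general case follows on replacing $U$ by $U(r\,\cdot)/(rA)$ and $\mu$ by $\mu(A\,\cdot)/\mu(A)$, which preserves \eqref{mu}.

\begin{lemma}\label{lempoint}
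Let $\sigma\in(0,1)$ and $\Lambda\ge1$. Let $U$ be a weak solution to $\dv a(\nabla U)=\rho$ in $\R^3$, where $\rho$ has compact support and $0\le\rho\le\Lambda$. Then there is a constant $C=C(\mu(1),\sigma)$ such that
\begin{equation}\label{point}
|\nabla U(x)|\le C\Lambda^\sigma\Big(1+\fint_{B_1(x)}|\nabla U|\,dy+I\rho(x)\Big)\qquad\text{for } x\in\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lieb}, $U\in C^1(\R^3)$. We may take $x=0$. Put $H=1+I\rho(0)$, so that $r^{-2}\int_{B_r}\rho\le H$ for all $r>0$. Let $h$ minimize $\int_{B_r}G(\nabla h)$ in $U+W^{1,2}_0(B_r)$. We claim that
\begin{equation}\label{comp}
\fint_{B_r}|\nabla U-\nabla h|\,dy\le CH .
\end{equation}
We use the truncation argument of \cite{BG,B6}. Let $w(y)=(U-h)(ry)/r$ for $y\in B_1$, and test the rescaled equations for $U$ and $h$ with the truncation of $w$ at the levels $\pm\ell$. This is allowed because $G(2\xi)\le8G(\xi)$. By \eqref{equiv} and \eqref{lower},
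\[
\int_{\{|w|<\ell\}}|\nabla w|^2\,dy\le|B_1|+C\ell H\le C\ell H\qquad\text{for }\ell\ge H .
\]
The Sobolev inequality then gives $|\{|w|\ge\ell\}|\le C(H/\ell)^3$. For $\lambda\ge H$, the choice $\ell=(\lambda H)^{1/2}$ yields
\[
|\{|\nabla w|>\lambda\}|\le C\ell H\lambda^{-2}+C(H/\ell)^3\le C(H/\lambda)^{3/2}.
\]
Integration in $\lambda$ proves \eqref{comp}.

Set $\phi(r)=\fint_{B_r}|\nabla U|$ and $\theta=C_0^{-1/\sigma}\le\frac12$. Estimate \eqref{lieb} for $h$, together with \eqref{comp}, gives
\[
\phi(\theta r)\le\sup_{B_{r/2}}|\nabla h|+C\theta^{-3}H\le C_0\phi(r)+CH .
\]
Hence $\phi(\theta^k)\le C_0^k(\phi(1)+CH)$ for every integer $k\ge0$. Let $k$ be the least one with $\theta^k\Lambda\le1$. Then $C_0^k=\theta^{-k\sigma}\le C_0\Lambda^\sigma$. Inequality \eqref{point} follows from \eqref{lieb}, applied to $U$ with $r=\theta^k$ and $A=\phi(\theta^k)+\max\{1,1/\mu(1)\}$.
\end{proof}

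\section{Global existence}\label{secglobal}

Before proving Theorem \ref{thmexist}, we define the potential energy. The subtraction of a reference configuration is customary in MOND; compare \cite{BM,Fr1}.

Let $\bar\rho=M\mathbf 1_{B_1}/|B_1|$, and let $\bar U$ be the radial function such that $\bar U(0)=0$ and
\[
a(\nabla\bar U)=\frac{Mx}{4\pi\max\{1,|x|^3\}} .
\]
Thus $\dv a(\nabla\bar U)=\bar\rho$, and $\nabla\bar U$ is bounded and vanishes at infinity. Define
\[
\mathcal D(U)=\int_{\R^3}D(\nabla U,\nabla\bar U)\,dx,\qquad
\mathcal X=\{\varphi\in W^{1,2}_{\rm loc}(\R^3):\mathcal D(\bar U+\varphi)<\infty\}.
\]
By \eqref{equiv}, $D(\eta+\zeta,\eta)\approx\mu(|\eta|+|\zeta|)|\zeta|^2$, which is nondecreasing and doubling in $|\zeta|$. Therefore $\mathcal X$ is a vector space containing $C_c^\infty(\R^3)$.

Let $\mathcal R$ be the class of nonnegative, bounded, compactly supported functions on $\R^3$ with integral $M$. For $\rho\in\mathcal R$, set
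\begin{gather*}
J_\rho(U)=\mathcal D(U)+\int(\rho-\bar\rho)U\,dx,\qquad \mathcal W(\rho)=\inf_{\bar U+\mathcal X}J_\rho,\\
\mathcal N(\rho)=1+\|\rho\|_{6/5}^2+\int|x|\rho\,dx .
\end{gather*}
Adding a constant to $U$ does not change $J_\rho(U)$.

\begin{lemma}\label{lemenergy}
{\rm(i)} For $\rho\in\mathcal R$, the functional $J_\rho$ has a minimizer $U$, unique up to constants, and $U$ solves \eqref{field}. Its gradient $E[\rho]$ satisfies
\begin{equation}\label{enbound}
|\mathcal W(\rho)|+\sup_{x\in\R^3}\|E[\rho]\|_{L^2(B_1(x))}^2\le C\mathcal N(\rho),\qquad C=C(\mu,M).
\end{equation}

{\rm(ii)} If $\rho_k,\rho\in\mathcal R$ are supported in a fixed ball and $\rho_k\rightharpoonup\rho$ in $L^2$, then $E[\rho_k]\to E[\rho]$ in $L^2_{\rm loc}$.

{\rm(iii)} Let $t\mapsto\rho(t)\in\mathcal R$ be weakly continuous in $L^2$ on $[0,T]$. Suppose that $\partial_t\rho+\dv j=0$, where $\rho$ and $j$ are bounded and vanish outside a fixed ball. Then
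\begin{equation}\label{chain}
\mathcal W(\rho(t))-\mathcal W(\rho(0))=\int_0^t\!\!\int j(s)\cdot E[\rho(s)]\,dx\,ds .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $U=\bar U+\varphi$ with $\varphi\in\mathcal X$. Tile $\R^3$ by the unit cubes $Q_i$ centered at the points $i\in\mathbb Z^3$. Let $\varphi_i$ be the mean of $\varphi$ on $Q_i$, normalize $\varphi_0=0$, and put $d_i=\int_{Q_i}D(\nabla U,\nabla\bar U)$. By \eqref{equiv} and \eqref{lower},
\begin{equation}\label{cube}
e_i:=\|\nabla\varphi\|_{L^2(Q_i)}\le C(d_i^{1/2}+d_i^{1/3}).
\end{equation}
The means on two cubes $Q_i,Q_l$ sharing a face differ by at most $C(e_i+e_l)$. Join $Q_i$ to $Q_0$ by a chain of at most $C(1+|i|)$ distinct cubes. Young's inequality gives
\[
|\varphi_i|\le\delta\mathcal D(U)+C_\delta(1+|i|)\qquad\text{for every }\delta>0 .
\]
Let $\tau=\rho+\bar\rho$ and $n_i=\|\tau\|_{L^{6/5}(Q_i)}$. By the Sobolev--Poincar\'e inequality and \eqref{cube},
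\begin{align*}
\int\tau|\varphi|\,dx&\le C\sum_in_ie_i+\sum_i|\varphi_i|\int_{Q_i}\tau\,dx\\
&\le C\delta\mathcal D(U)+C_\delta\Big(\sum_i(n_i^2+n_i^{3/2})+\int(1+|x|)\tau\,dx\Big).
\end{align*}
Now $\sum_in_i^q\le\|\tau\|_{6/5}^q$ for $q\ge6/5$, and $|\bar U(x)|\le C|x|$. Choosing $\delta$ small, we obtain
\[
J_\rho(U)\ge\tfrac12\mathcal D(U)-C\mathcal N(\rho),\qquad J_\rho(\bar U)\le C\mathcal N(\rho).
\]
Normalized minimizing sequences are thus bounded in $W^{1,2}_{\rm loc}$. Since $D(\cdot,\eta)$ is nonnegative and strictly convex, a minimizer exists and is unique up to constants. It satisfies $\mathcal D(U)\le C\mathcal N(\rho)$, and \eqref{enbound} follows from \eqref{cube}.

The functional $\mathcal D$ is finite on every line in $\bar U+\mathcal X$, so convexity allows differentiation under the integral. Hence
\begin{equation}\label{EL}
\int\big(a(\nabla U)-a(\nabla\bar U)\big)\cdot\nabla\psi\,dx+\int(\rho-\bar\rho)\psi\,dx=0\qquad\text{for }\psi\in\mathcal X .
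\end{equation}
In particular, $U$ is a weak solution to $\dv a(\nabla U)=\rho$. By \eqref{cube}, $\|\nabla U\|_{L^2(B_1(x))}\to0$ as $|x|\to\infty$. Then \eqref{lieb} shows that $\nabla U(x)\to0$.

(ii) Let $\psi_k\in\mathcal X$ be the difference of the minimizers of $J_{\rho_k}$ and $J_\rho$. By \eqref{EL},
\[
\int\big(a(E[\rho_k])-a(E[\rho])\big)\cdot\big(E[\rho_k]-E[\rho]\big)\,dx=-\int(\rho_k-\rho)\psi_k\,dx .
\]
Up to constants, $\psi_k$ is bounded in $W^{1,2}_{\rm loc}$ by \eqref{enbound}. The right-hand side therefore tends to $0$ by Rellich's theorem. The claim follows from \eqref{equiv} and \eqref{lower}.

(iii) Let $t_1<t_2$, and let $U_1,U_2$ be the minimizers at these times. Using each as a competitor for the other, we get
\[
\int(\rho(t_2)-\rho(t_1))U_2\,dx\le\mathcal W(\rho(t_2))-\mathcal W(\rho(t_1))\le\int(\rho(t_2)-\rho(t_1))U_1\,dx .
\]
The outer terms equal $\int_{t_1}^{t_2}\!\int j\cdot\nabla U_i\,dx\,ds$, with $i=2$ and $i=1$. By (ii), the map $s\mapsto E[\rho(s)]$ is continuous in $L^2_{\rm loc}$. Summing over a partition of $[0,t]$ whose mesh tends to $0$ gives \eqref{chain}.
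\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexist}]
We solve a regularized system, bound its energy and its support uniformly, and pass to the limit. Let $\omega_\ep$, $0<\ep\le1$, be standard radial mollifiers on $\R^3$, supported in $B_\ep$.

\smallskip\noindent
\emph{Step 1. The regularized system.} Let $F$ be a bounded continuous field on $[0,1/\ep]\times\R^3$, uniformly Lipschitz in $x$. Let $f_F$ be obtained by transporting $f_0$ along the volume-preserving flow of $\dot X=V$, $\dot V=-F(t,X)$, and let $\rho_F$ be its density. Define
\[
(\mathcal TF)(t)=\omega_\ep*E[\omega_\ep*\rho_F(t)] .
\]
If $|F|\le A$, then $\mathcal N(\omega_\ep*\rho_F(t))\le C_\ep(1+A)$. By \eqref{enbound},
\[
|\mathcal TF|+|\nabla_x\mathcal TF|\le C_\ep(1+A)^{1/2}.
\]
For large $A$, therefore, $\mathcal T$ maps into itself the set $\mathcal K$ of continuous fields that are bounded by $A$ and $A$-Lipschitz in $x$. This set is convex and closed under locally uniform convergence.

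Let $F_k\in\mathcal K$. The densities $\rho_{F_k}$ are uniformly bounded, are supported in a fixed ball, and are equi-Lipschitz in $t$ with values in $W^{-1,2}$. Along a subsequence, there is thus a curve $\rho$ such that $\rho_{F_k}(t_k)\rightharpoonup\rho(t)$ in $L^2$ whenever $t_k\to t$. By Lemma \ref{lemenergy}(ii), $\mathcal TF_k$ converges locally uniformly to $\omega_\ep*E[\omega_\ep*\rho]$. If $F_k\to F$, then the flows converge and $\rho=\rho_F$. So $\mathcal T$ is continuous and has relatively compact range. The Schauder--Tychonoff theorem provides a fixed point $F_\ep$. We write $f_\ep$ and $\rho_\ep$ for the corresponding solution and density.

In Steps 2 and 3 we fix $T\le1/\ep$ and drop the index $\ep$ from $f$, $\rho$ and $F$. Constants depend only on $\mu$, $f_0$ and $T$.

\smallskip\noindent
\emph{Step 2. The kinetic energy.} Let $K(t)=\frac12\int|v|^2f(t)$ and $j=\int vf\,dv$. Then
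\[
K'=-\int j\cdot F\,dx=-\int(\omega_\ep*j)\cdot E[\omega_\ep*\rho]\,dx .
\]
By \eqref{chain}, $K+\mathcal W(\omega_\ep*\rho)$ is constant. Hence $K(t)\le C\mathcal N(\omega_\ep*\rho(t))$ by \eqref{enbound}. On the other hand, the elementary inequality $\rho\le C\|f\|_\infty^{2/5}(\int|v|^2f\,dv)^{3/5}$ and H\"older's inequality give
\[
\|\rho\|_{5/3}\le CK^{3/5},\qquad\|\rho\|_{6/5}^2\le CK^{1/2},\qquad\int|x|\rho(t)\,dx\le C+C\int_0^tK^{1/2}\,ds .
\]
Thus $\sup_{[0,T]}K\le C(1+\sup_{[0,T]}K^{1/2})$, and
\begin{equation}\label{kin}
K(t)+\|\rho(t)\|_{5/3}+\mathcal N(\omega_\ep*\rho(t))\le C\qquad\text{for } t\le T .
\end{equation}

\smallskip\noindent
\emph{Step 3. The support.} Let
\[
P=1+\sup\{|v|:(x,v)\in\supp f(t),\ t\le T\},
\]
so that $\rho\le CP^3$. Apply Lemma \ref{lempoint} with $\sigma=1/36$ to the density $\omega_\ep*\rho$, and use \eqref{enbound}, \eqref{kin} and the inequality $\omega_\ep*|x|^{-2}\le C|x|^{-2}$. This gives
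\begin{equation}\label{force}
|F|\le CP^{1/12}(1+I\rho).
\end{equation}
For every $\tau\ge0$, splitting the integral at a suitable radius shows that
\begin{equation}\label{interp}
\|I\tau\|_\infty\le C\|\tau\|_{5/3}^{5/9}\,\|\tau\|_\infty^{4/9}.
\end{equation}
In particular, $|F|\le C_*P^{17/12}$ for some constant $C_*$.

We now follow Schaeffer's decomposition of phase space \cite{Sc,Re1}, and check that it tolerates the factor $P^{1/12}$. Put $p=P^{1/2}$. Fix a trajectory $(X^*,V^*)$ starting in $\supp f_0$, and an interval $J\subset[0,T]$ with $|J|\le P^{-11/12}/(4C_*)$. Along any trajectory, the velocity changes by at most $p/4$ during $J$. Fix $t_0\in J$, and let $(X,V)(s,z)$ be the trajectory through $z=(x,v)$ at time $t_0$. Then
\begin{equation}\label{split}
\int_JI\rho(s,X^*(s))\,ds=\int_J\int_{\R^6}\frac{f(t_0,z)}{|X(s,z)-X^*(s)|^2}\,dz\,ds .
\end{equation}
Write $u=|v-V^*(t_0)|$ and $\ell(z)=p/(|v|^2u)$. We divide the domain of integration into three parts.

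(a) \emph{The part where $|v|\le p$ or $u\le p$.} At any time $s\in J$, the velocities of these particles lie in two balls of radius $2p$. Their spatial density is therefore at most $\min\{Cp^3,\rho(s)\}$. By \eqref{interp} and \eqref{kin}, they contribute at most $Cp^{4/3}|J|$ to \eqref{split}.

(b) \emph{The part where $|v|>p$, $u>p$ and $|X(s,z)-X^*(s)|\le\ell(z)$.} For fixed $s$, change variables to $(y,w)=(X,V)(s,z)$. Both $|w|$ and $|w-V^*(s)|$ lie in $[p/2,2P]$. Moreover, $|w|\le\frac54|v|$ and $|w-V^*(s)|\le\frac32u$, so that
\[
|y-X^*(s)|\le\frac{3p}{|w|^2|w-V^*(s)|}\le3p\big(|w|^{-3}+|w-V^*(s)|^{-3}\big).
\]
Integrate first in $y$ and then in $w$, using the boundedness of $f$. The contribution is at most $Cp\log(4P)|J|$.

(c) \emph{The part where $|v|>p$, $u>p$ and $|X(s,z)-X^*(s)|>\ell(z)$.} The component of $X(s,z)-X^*(s)$ in the direction of $v-V^*(t_0)$ increases at a rate of at least $u/2$. For fixed $z$, the time integral of $|X-X^*|^{-2}$ over this part is thus at most
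\[
\frac2u\int_{\R}\min\{\ell(z)^{-2},r^{-2}\}\,dr=\frac{8}{u\,\ell(z)}=\frac{8|v|^2}{p}.
\]
By \eqref{kin}, the contribution is at most $C/p$.

The interval $[0,T]$ can be partitioned into at most $CP^{11/12}$ such intervals $J$. Consequently,
\[
\int_0^TI\rho(s,X^*(s))\,ds\le C\big(P^{2/3}+P^{1/2}\log(4P)+P^{5/12}\big)\le CP^{2/3}.
\]
By \eqref{force}, $|V^*(t)|\le CP^{3/4}$ on $[0,T]$. The trajectory was arbitrary, so $P\le CP^{3/4}$, that is, $P\le C$.

\smallskip\noindent
\emph{Step 4. Passage to the limit.} On every interval $[0,T]$, and for $\ep\le1/T$, the supports of $f_\ep$ and the sup norms of $f_\ep$, $\rho_\ep$ and $F_\ep$ are bounded independently of $\ep$. Hence $\partial_tf_\ep$ is bounded in $L^\infty(0,T;W^{-1,2})$. A diagonal argument gives a sequence $\ep\to0$, and a weakly continuous curve $f$, such that $f_\ep(t)\rightharpoonup f(t)$ in $L^2$ for every $t\ge0$. Then $\rho(t)\in\mathcal R$ and $\omega_\ep*\rho_\ep(t)\rightharpoonup\rho(t)$. By Lemma \ref{lemenergy}(ii), $F_\ep(t)\to E[\rho(t)]$ in $L^2_{\rm loc}$ for every $t$. We can therefore pass to the limit in the Vlasov equation, and obtain a compactly supported solution with $\nabla_xU=E[\rho]$.

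This field is continuous in $t$ with values in $L^2_{\rm loc}$. By \eqref{lieb} it is H\"older continuous in $x$, locally uniformly in $t$. So it is jointly continuous. Finally, test \eqref{vlasov} with $|v|^2/2$, cut off outside the support of $f$, and use \eqref{chain}. This shows that \eqref{energy} is constant.
\end{proof}

\section{Lagrangian structure}

The proof of Theorem \ref{thmlag} uses two further known results. The first is the second-order estimate of Cianchi and Maz'ya \cite[Theorem 2.1]{CM}. Under \eqref{mu}, if $U$ is a Lipschitz weak solution to $\dv a(\nabla U)=\rho$ in $\R^3$, with $\rho\in L^2_{\rm loc}$, then
\begin{equation}\label{CM}
\|a(\nabla U)\|_{W^{1,2}(B_r)}\le C(r)\big(\|\rho\|_{L^2(B_{2r})}+\|a(\nabla U)\|_{L^1(B_{2r})}\big).
\end{equation}
In \cite{CM} this is stated for limits of solutions with smooth right-hand sides. Our $U$ is such a limit. To see this, solve the Dirichlet problem in $B_{3r}$ with boundary values $U$ and with smooth data converging to $\rho$ in $L^2$. By \eqref{equiv} and \eqref{lower}, the gradients converge in $L^2$, and their images under $a$ converge in $L^1$.

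The second is the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $\nu_t$, $t\in[0,T]$, be a narrowly continuous curve of finite positive measures on $\R^d$. Suppose that it solves the continuity equation with a Borel velocity field that is square integrable with respect to $d\nu_t\,dt$. Then there is a finite positive measure on $C([0,T];\R^d)$, concentrated on integral curves of the field, whose marginal at each time $t$ is $\nu_t$.

\begin{proof}[Proof of Theorem \ref{thmlag}]
Fix $T>0$, and any $R$ such that $\supp f(t)\subset B_R\times B_R$ for $t\le T$. Write $E=\nabla_xU$ and $\delta_h\phi=\phi(\cdot+h)-\phi$, the translation acting on $x$. Constants may depend on $T$, $R$, $\mu$ and the sup norms of $f$ and $E$. By \eqref{lieb}, $E(t,\cdot)$ is continuous.

\smallskip\noindent
\emph{Step 1. Half a derivative of the force.} Since $E$ is bounded, \eqref{equiv} and \eqref{lower} imply
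\begin{equation}\label{diffs}
|\delta_hE|^2\le C|\delta_ha(E)|,\qquad|\delta_hE|^3\le C\,\delta_ha(E)\cdot\delta_hE .
\end{equation}
By \eqref{CM},
\begin{equation}\label{stress}
\|\delta_ha(E(t))\|_{L^2(B_{R+5})}\le C|h|\qquad\text{for }|h|\le1 .
\end{equation}
Hence
\begin{equation}\label{half}
\int_{B_R}|\delta_hE(t)|\,dx\le C|h|^{1/2}\qquad\text{for all }h\in\R^3,
\end{equation}
the case $|h|>1$ being trivial.

\smallskip\noindent
\emph{Step 2. Regularity of the density.} We show that
\begin{equation}\label{aver}
\rho\in L^2(0,T;H^s(\R^3))\qquad\text{for every } s<3/8 .
\end{equation}
We use the commutator method of \cite{JLT} (see also \cite{AL}), with a cutoff in the frequency dual to $v$. Let $\hat f(t,k,\xi)$ be the unitary Fourier transform in $(x,v)$, and let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Choose radial functions $\psi,\chi\in C_c^\infty(\R^3)$ with values in $[0,1]$, such that $\psi=1$ on $\{1\le|k|\le2\}$ and $\chi=1$ on $B_1$. For $N,L\ge1$, let $\mathcal Q$ be the Fourier multiplier with symbol
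\[
q(k,\xi)=\psi\Big(\frac kN\Big)\,\frac{k\cdot\xi}{N\langle\xi\rangle}\,\chi\Big(\frac\xi L\Big).
\]
The symbol is real, even, smooth and compactly supported, and $|q|\le C$. We have
\[
k\cdot\nabla_\xi\frac{k\cdot\xi}{\langle\xi\rangle}=\frac{|k|^2\langle\xi\rangle^2-(k\cdot\xi)^2}{\langle\xi\rangle^3}\ge\frac{|k|^2}{\langle\xi\rangle^3},
\qquad\frac{1-\chi(\xi/L)}{\langle\xi\rangle^3}\le\frac1L .
\]
Therefore
\begin{equation}\label{symbol}
k\cdot\nabla_\xi q\ge N\,\mathbf 1_{\{N\le|k|<2N\}}\langle\xi\rangle^{-3}-CN/L .
\end{equation}

Since $\partial_tf\in L^\infty(0,T;W^{-1,2})$ and $\mathcal Q$ is smoothing, the $L^2$ product $(\mathcal Qf,f)$ is Lipschitz in $t$. The operators $S_i=\mathcal Q\,\partial_{v_i}$ are skew-adjoint, so $2(\mathcal Qf,\partial_{v_i}(E_if))=([S_i,E_i]f,f)$. Equation \eqref{vlasov} thus gives
\begin{equation}\label{commut}
\frac d{dt}(\mathcal Qf,f)=-\iint k\cdot\nabla_\xi q\,|\hat f|^2\,dk\,d\xi+\sum_{i=1}^3([S_i,E_i]f,f).
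\end{equation}
The operator $S_i$ is a convolution in $x$ with a kernel $K_i(y)$ whose values are Fourier multipliers on $L^2_v$. The explicit form of $q$ shows that $\|K_i(y)\|\le CLN^3(1+N|y|)^{-5}$. Also, $\|f(t,x,\cdot)\|_{L^2_v}\le C\mathbf 1_{B_R}(x)$. By \eqref{half},
\[
|([S_i,E_i]f,f)|\le C\int_{\R^3}\|K_i(y)\|\int_{B_R}|E(x-y)-E(x)|\,dx\,dy\le CLN^{-1/2}.
\]
Integrate \eqref{commut} over $(0,T)$, use \eqref{symbol}, and take $L=N^{3/4}$. We get
\[
\int_0^T\!\!\int_{N\le|k|<2N}\int_{\R^3}\frac{|\hat f|^2}{\langle\xi\rangle^{3}}\,d\xi\,dk\,dt\le C\big(N^{-1}+L^{-1}+LN^{-3/2}\big)\le CN^{-3/4}.
\]
Since $\rho=\int f\chi(v/R)\,dv$, Parseval's identity and the Cauchy--Schwarz inequality give $|\hat\rho(t,k)|^2\le C\int\langle\xi\rangle^{-3}|\hat f|^2\,d\xi$. Summation over dyadic $N$ proves \eqref{aver}.

\smallskip\noindent
\emph{Step 3. A full weighted derivative of the force.} Fix $s\in(1/3,3/8)$, and a time at which $\rho\in H^s$. We prove that
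\begin{equation}\label{natural}
\|\nabla b(E)\|_{L^2(B_{R+4})}^2\le C\big(1+\|\rho\|_{H^s}^{3/2}\big).
\end{equation}
This is a version, under assumption \eqref{mu}, of the estimate of \cite{BS}.

Normalize $U(0)=0$. Choose smooth cutoffs $\zeta_1,\zeta_2$ with values in $[0,1]$, equal to $1$ on $B_{R+2}$ and $B_{R+4}$, and supported in $B_{R+3}$ and $B_{R+5}$, respectively. Let $W=\zeta_1U$. For $|h|\le1$ and $0<\ep\le1$, set
\[
\Theta(h)=\int\zeta_2\,\delta_ha(E)\cdot\delta_hE\,dx,\qquad A_\ep=1+\sup_{|h|\le1}\frac{\Theta(h)}{(|h|+\ep)^2}<\infty .
\]
Test the equation $\dv\delta_ha(E)=\delta_h\rho$ with $\zeta_2\delta_hU$. By \eqref{stress}, and since $|\delta_hU|\le C|h|$,
\begin{equation}\label{theta}
\Theta(h)\le\Big|\int\delta_h\rho\,\delta_hW\,dx\Big|+C|h|^2 .
\end{equation}
The function $\delta_h\nabla W$ vanishes outside $B_{R+4}$, and $|\delta_h\nabla W|\le|\delta_hE|+C|h|$. By \eqref{diffs},
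\[
\|\delta_h\nabla W\|_2\le C\big(\Theta(h)^{1/3}+|h|\big)\le CA_\ep^{1/3}(|h|+\ep)^{2/3}.
\]
Apply this with $h$ of length $1/N$ along each coordinate axis. Since $\sum_l|e^{ik_l/N}-1|^2\ge c>0$ when $N\le|k|<2N$, we obtain
\[
\Big(\int_{N\le|k|<2N}|\hat W|^2\,dk\Big)^{1/2}\le CA_\ep^{1/3}N^{-1}(N^{-1}+\ep)^{2/3}\qquad\text{for } N\ge1 .
\]
Parseval's identity and \eqref{theta} now give
\[
\Theta(h)\le C|h|^2+C\|\rho\|_{H^s}A_\ep^{1/3}\sum_{N=1,2,4,\dots}\min\{1,N^2|h|^2\}\,N^{-1-s}(N^{-1}+\ep)^{2/3}.
\]
Here we use that $s>1/3$. The terms with $N\le1/\ep$ add up to at most $C|h|^2\sum N^{1/3-s}\le C|h|^2$. The others add up to at most $C\ep^{5/3+s}\le C\ep^2$. Hence $A_\ep\le C+C\|\rho\|_{H^s}A_\ep^{1/3}$, and so $A_\ep\le C(1+\|\rho\|_{H^s}^{3/2})$. Let $\ep\to0$. Since $|\delta_hb(E)|^2\le C\delta_ha(E)\cdot\delta_hE$, estimate \eqref{natural} follows. Together with \eqref{aver}, it proves part (i).

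We record a consequence. By \eqref{equiv},
\[
|\delta_ha(E)|\le C\mu\big(|E|+|E(\cdot+h)|\big)^{1/2}|\delta_hb(E)| .
\]
Divide by $|h|$ and let $h\to0$. Since $\rho=\dv a(E)$, we find
\begin{equation}\label{rhobound}
\rho\le C\mu(|E|)^{1/2}|\nabla b(E)|\qquad\text{a.e.}
\end{equation}
So the density compensates for the degeneracy of the field equation. Indeed, \eqref{rhobound} and \eqref{equiv} give $\rho|\delta_hE|\le C|\nabla b(E)|\,|\delta_hb(E)|$, and part (i) implies
\begin{equation}\label{key}
\int_0^T\!\!\int\rho\,|\delta_hE|\,dx\,dt\le C|h|\qquad\text{for }|h|\le1 .
\end{equation}

\smallskip\noindent
\emph{Step 4. Renormalization.} As in \cite{Bo}, we mollify at different scales in $x$ and $v$. Fix $\lambda\ge1$, and let $f^\ep$ be the convolution of $f$ with $\omega_\ep(x)\omega_{\lambda\ep}(v)$. It is Lipschitz in $t$ and smooth in $(x,v)$. With $\mathcal L=\partial_t+v\cdot\nabla_x-E\cdot\nabla_v$, we have $\mathcal Lf^\ep=r_1+r_2$, where
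\begin{align*}
r_1&=\iint w\cdot\nabla\omega_\ep(y)\,\omega_{\lambda\ep}(w)\,f(t,x-y,v-w)\,dy\,dw,\\
r_2&=\iint\big(E(t,x-y)-E(t,x)\big)\cdot\nabla\omega_{\lambda\ep}(w)\,\omega_\ep(y)\,f(t,x-y,v-w)\,dy\,dw .
\end{align*}
The kernel in $r_1$ has integral zero, $L^1$ norm at most $C\lambda$, and support shrinking to a point. Hence $r_1\to0$ in $L^1((0,T)\times\R^6)$ as $\ep\to0$. By \eqref{key},
\[
\|r_2\|_{L^1}\le\frac C{\lambda\ep}\int\omega_\ep(y)\int_0^T\!\!\int\rho\,|\delta_yE|\,dx\,dt\,dy\le\frac C\lambda .
\]
Multiply the equation for $f^\ep$ by $\beta'(f^\ep)\varphi$, where $\varphi\in C_c^\infty([0,T]\times\R^6)$, and integrate up to time $t$. Note that $f^\ep(t)\to f(t)$ in $L^1$ for every $t$. Letting first $\ep\to0$ and then $\lambda\to\infty$, we obtain
\[
\int\beta(f(t))\varphi(t)\,dz-\int\beta(f_0)\varphi(0)\,dz=\int_0^t\!\!\int\beta(f)\,\mathcal L\varphi\,dz\,dt'\qquad\text{for every } t\le T .
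\]
Thus $\beta(f)$ solves \eqref{vlasov}. Taking $\varphi=1$ near the support of $f$ shows that $\int\beta(f(t))$ is constant. In particular $\|f(t)\|_2$ is constant, so weak continuity in $L^2$ implies strong continuity. Since $f$ is bounded and compactly supported, part (ii) follows.

\smallskip\noindent
\emph{Step 5. The characteristics.} We estimate the force through a maximal function, as in \cite{CDL}. Let $B=B_{R+4}$, and let $\kappa(t,\cdot)$ be the Hardy--Littlewood maximal function of $|\nabla b(E(t))|\mathbf 1_B$. By part (i), $\kappa\in L^2((0,T)\times B)$. For a.e.\ $t$, the pointwise inequality for Sobolev functions \cite{Ha} gives
\[
|b(E(t,x))-b(E(t,y))|\le C|x-y|\big(\kappa(t,x)+\kappa(t,y)\big)\qquad\text{for } x,y\in B .
\]
Define the Borel function $g=\kappa\,\mu(|E|)^{-1/2}$. We set $g=\infty$ where $\mu(|E|)=0$, outside $B$, and at the exceptional times. By \eqref{equiv},
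\begin{equation}\label{lip}
|E(t,x)-E(t,y)|\le C|x-y|\big(g(t,x)+g(t,y)\big)\qquad\text{for } x\ne y .
\end{equation}
By \eqref{rhobound}, $\rho=0$ a.e.\ where $\mu(|E|)=0$, and
\begin{equation}\label{gint}
\int_0^T\!\!\int\rho\,g\,dx\,dt\le C\int_0^T\!\!\int_B|\nabla b(E)|\,\kappa\,dx\,dt<\infty .
\end{equation}

Let $\Gamma$ be the Borel set of characteristics on $[0,T]$ such that $\int_0^Tg(t,X(t))\,dt<\infty$. By \eqref{lip} and Gronwall's inequality, two curves in $\Gamma$ that agree at one time agree at all times. Evaluation at $t=0$ is therefore injective on $\Gamma$. Its image is a Borel set, on which it has a Borel inverse $z\mapsto Z(\cdot,z)$. Each map $Z(t,\cdot)$ is injective.

By part (ii), the superposition principle applies to both $f$ and $f^2$, with velocity field $(v,-E)$. Since $f^2\le Cf$, estimate \eqref{gint} shows that the two resulting measures on curves are concentrated on $\Gamma$. Hence $Z(\cdot,z)$ is defined for a.e.\ $z\in\{f_0>0\}$, and
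\[
Z(t,\cdot)_\#(f_0\,dz)=f(t)\,dz,\qquad Z(t,\cdot)_\#(f_0^2\,dz)=f(t)^2\,dz .
\]
These identities, and the conservation of $\int f^3$, give
\[
\int\big(f(t,Z(t,z))-f_0(z)\big)^2f_0(z)\,dz=\int f(t)^3\,dz-2\int f(t)^3\,dz+\int f_0^3\,dz=0 .
\]
This is \eqref{const}. For every nonnegative Borel function $\varphi$, we deduce that
\[
\int_{\{f_0>0\}}\varphi(Z(t,z))\,dz=\int_{\{f_0>0\}}\frac{\varphi(Z(t,z))}{f(t,Z(t,z))}\,f_0(z)\,dz=\int_{\{f(t)>0\}}\varphi\,dz ,
\]
so $Z(t,\cdot)$ preserves volume.

Finally, let $\tilde Z$ be another measurable family of characteristics satisfying \eqref{push} on $[0,T]$. By \eqref{gint}, $\tilde Z(\cdot,z)\in\Gamma$ for a.e.\ $z\in\{f_0>0\}$, and hence $\tilde Z=Z$ almost everywhere. In particular, the families constructed for different values of $T$ are consistent. Part (iii) is proved.
\end{proof}

\end{document}
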